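# Energy cost of controlling chaotic velocity dispersion, and control by waves that obey the dispersion relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transport barrier for electrons in electrostatic waves can be built with a control term quadratic in the wave amplitudes. That term generally violates the dispersion relation, and in a broad spectrum of waves of amplitude $A$ its energy is at least of order $A^4$. For affine dispersion relations, we prove that it can be replaced by finitely many waves that obey the dispersion relation and confine the beam between two robust barriers. A weak field condition is needed unless all wave numbers are equal. For equal wave numbers and amplitudes we also find the least energy of a barrier: it is of order $A^{8/3}$ for random phases and $A^3$ for the worst phases. Waves obeying the dispersion relation attain both exponents up to an arbitrarily small loss.

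## 1. Introduction

An electron beam that crosses several electrostatic waves loses its kinetic coherence once the resonances overlap [2]. This happens in traveling wave tubes, and it is the basic mechanism of velocity diffusion in weakly turbulent plasmas. A beam has too many trajectories to be steered one by one, so the practical remedy is to add a potential that creates invariant tori. Such a potential should cost little energy, and it should consist of waves that the medium can carry.

In the frame of the beam we consider

$$
H=\frac{p^2}{2}+V,\qquad V=\sum_{|m|\le N}\varepsilon_m\cos(k_mx-\omega_mt+\varphi_m),\qquad \omega_m=m-c,\quad k_m=1+\lambda\omega_m. \tag{1}
$$

In suitable units, this describes any family of equally spaced waves on a straight line of the $(k,\omega)$ plane, provided that the line misses the origin and the group velocity differs from the beam velocity. Cold plasma waves are an example. For $\lambda=0$, the number $c$ is the beam velocity in the frame where the frequencies are integers. This case contains the two wave example of Ref. [1] and the many wave model of Bénisti and Escande [8].

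With $s=t-\lambda x$, the phases in (1) become $x-\omega_ms+\varphi_m$. Thus $V$ is a function on the torus $\mathbb T^2$ defined by
$$(x,s)\sim(x+2\pi,s)\sim(x-2\pi c,s+2\pi).$$
We write $\langle\cdot\rangle$ for the mean on $\mathbb T^2$ and use the following terms.

- A *control* is a function $f\in C^2(\mathbb T^2)$. Its *energy* is $\mathcal E(f)=\langle(\partial_xf)^2\rangle$, with the derivative taken at fixed $t$.
- A control is *admissible* if it is a finite sum of waves $(k_m,\omega_m)$, $m\in\mathbb Z$.
- A *barrier* is an invariant graph $p=u(x,t)$, with $u$ Lipschitz on $\mathbb T^2$.

Ciraolo, Chandre, Lima, Pettini and Vittot [1], using the local control method of Ref. [3], gave an explicit quadratic term that creates one barrier at every amplitude. The method was tested on a traveling wave tube [4, 5] and extended to magnetized plasmas [7]. Two difficulties remain. First, as Ref. [1] points out, the term is in general not admissible. In the experiment [4] the beam velocity was tuned so that its main mode could propagate. Second, its energy grows like the fourth power of the amplitude, and we know of no result saying how much energy a barrier really requires.

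We address both points. Theorem 1 replaces the quadratic term by an admissible control, which confines the beam on both sides. Theorem 2 determines the order of the least energy for $\lambda=0$, $\varepsilon_m=A\gg1$ and a broad spectrum:

| Control | Random phases | Worst phases |
|---|---|---|
| Quadratic term of Ref. [1] | $\ge 8A^4$ | $\ge 8A^4$ |
| Cancellation of all the waves | $(N+\frac12)A^2$ | $(N+\frac12)A^2$ |
| Explicit term (3) below | $O(A^{8/3})$ | $O(A^3)$ |
| Admissible control, for any $\delta>0$ | $O(A^{8/3+\delta})$ | $O(A^{3+\delta})$ |
| Any control creating a barrier | $\gtrsim A^{8/3}$ | $\gtrsim A^3$ |

Several ingredients come from earlier work. Weakening a primary wave was considered in Ref. [6]. The velocity scale $A^{2/3}$ is the resonance box of Ref. [8], and the Wiener limit of the field is studied in Ref. [9]. Reaching high harmonics from low ones is the idea of Agrachev and Sarychev [10]. Kazandjian, Pozzoli and Sigalotti [11] proved that the potentials $\cos x$ and $\sin x$ control the Liouville equation approximately in $L^r$, a topology too weak to produce invariant tori. Lemma 1 is an instance of Coron's return method [12] and of Sontag's nonsingular loops [13]. Lemma 3 is a quantitative converse KAM criterion in the spirit of Ref. [14].

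## 2. Control method and control term

Fix $M\ge0$ and let $V_0$ be the sum of the waves in (1) with $|\omega_m|\le M$. From the other waves we form

$$
z(s)=\sum_{|\omega_m|>M}\frac{\varepsilon_mk_m}{\omega_m}e^{i(\varphi_m-\omega_ms)},\qquad W=\operatorname{Re}(ze^{ix}),\qquad Q=\langle|z|^4\rangle. \tag{2}
$$

In the variables $(x,t)$ one has $\partial_tW+\partial_x(V-V_0)=0$. Hence $p=W$ is a barrier for $H+f_M$, where

$$
f_M=-V_0-\tfrac12W^2. \tag{3}
$$

For $M=0$ and $c\notin\mathbb Z$ this is the control of Ref. [1]. For $\lambda=0$, orthogonality of the harmonics gives

$$
\mathcal E(f_M)=\mathcal E(V_0)+Q/8. \tag{4}
$$

The term $-V_0$ is admissible, while $-W^2/2$ in general is not. It can be replaced at almost the same cost.

**Theorem 1.** *For $\delta,d\in(0,1)$ there is $C=C(\delta,d)$ with the following property. Assume*

$$
|\lambda|\,(1+\sup|z|)\le C^{-1}(1+Q)^{-\delta}, \tag{5}
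$$

*which always holds if $\lambda=0$. Then there is an admissible $g$ with*

$$
\mathcal E(g)\le C(1+Q)^{1+\delta}
$$

*such that $H-V_0+g$ has two smooth barriers with $0<u_+-u_-\le d$ everywhere. On the section $s=0$ they enclose the band $|y|\le d/5$, where*

$$
y=p-\lambda p^2/2-W-\lambda g\qquad(\lambda p<1). \tag{6}
$$

*If $\lambda=0$, then $|\langle u_\pm\rangle|\le d$.*

The constant does not depend on $N$, $M$, $c$, the amplitudes or the phases. Every electron launched in the band stays between the two barriers for all time.

We begin the proof by taking $s$ as time. Let $e$ be conjugate to $t$, and restrict to the level $e+H-V_0+g=0$. Put
$$\Phi(x,s)=\sum_{|\omega_m|>M}\frac{\varepsilon_m}{\omega_m}\sin(x-\omega_ms+\varphi_m),$$
so that $\Phi_s=-(V-V_0)$ and $\Phi_x-\lambda\Phi_s=W$. On that level,

$$
p\,dx+e\,dt-d\Phi=y\,dx-(g+p^2/2)\,ds .
$$

So $(x,y)$ are canonical variables for the time $s$, with Hamiltonian

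$$
g+h_\lambda(y+W+\lambda g). \tag{7}
$$

Here $h_\lambda(P)=p^2/2$, where $p$ is the root of $p-\lambda p^2/2=P$ with $\lambda p<1$. For $|\lambda P|\le1/4$, the function $h_\lambda$ is holomorphic and

$$
h_\lambda'(P)=\frac{(1-2\lambda P)^{-1/2}-1}{\lambda}=P\,(1+O(\lambda P)),\qquad \frac{ds}{dt}=\frac{dP}{dp}=\sqrt{1-2\lambda P}.
$$

We shall cut the period into short windows. On each window, $g$ will return the circle $y=0$ to itself, up to a rotation and a very small error.

### 2.1 Control on a short window

Fix an integer $n\ge1$. In this subsection, constants depend only on $n$.

For $\beta\in L^2([0,1];\mathbb C)$, solve

$$
\xi''=\beta(\sigma)\,\zeta e^{i\xi},\qquad \xi(0)=\xi'(0)=0, \tag{8}
$$

as a formal series $\xi=\sum_{k\ge1}\xi_k(\sigma)\zeta^k$. The first $n$ coefficients obey a closed triangular system. Therefore

$$
\Psi(\beta)=\big(\xi_k(1),\xi_k'(1)\big)_{1\le k\le n}\in\mathbb C^{2n}
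$$

is a continuous polynomial map of $\beta$.

**Lemma 1.** *There is $\beta_*\in C_c^\infty(0,1)$ such that $\Psi(\beta_*)=0$ and $d\Psi(\beta_*)$ is onto.*

*Proof.* First take $\beta\equiv-i$ and put $\chi=i\xi$. Then $\chi''=\zeta e^\chi$, so $\chi$ is a series in $\zeta\sigma^2$ with positive coefficients. The equation $\psi''=\zeta e^\chi\psi$ has solutions $\psi_0,\psi_1$ with Wronskian 1, where $\psi_l$ is $\sigma^l$ times a series in $\zeta\sigma^2$ with positive coefficients and constant term 1. A variation $\dot\beta$ produces a variation $\dot\chi$ with

$$
(\dot\chi'\psi_l-\dot\chi\psi_l')(1)=i\int_0^1\dot\beta\,\zeta e^\chi\psi_l\,d\sigma,\qquad l=0,1.
$$

Modulo $\zeta^{n+1}$, the left sides depend on $d\Psi(-i)\dot\beta$ through a linear isomorphism. The coefficient of $\zeta^k$ in $\zeta e^\chi\psi_l$ is a positive multiple of $\sigma^{2k-2+l}$. So, up to an isomorphism, $d\Psi(-i)$ sends $\dot\beta$ to its moments of orders $0,\dots,2n-1$. This map is bijective on the polynomials of degree less than $2n$.

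The restriction of $\Psi$ to these polynomials is thus a polynomial map $\mathbb C^{2n}\to\mathbb C^{2n}$ whose Jacobian is not identically zero. Its image contains a nonempty Zariski open set, and almost every value is regular by Sard's theorem. We can therefore find a state $(\Xi,\Xi')$, a regular point $\beta_1$ and a point $\beta_2$ with
$$\Psi(\beta_1)=(\Xi,\Xi'),\qquad \Psi(\beta_2)=(\Xi,-\Xi').$$

Equation (8) is reversible in time. Applying $\beta_1(\sigma)$ on $[0,1]$ and $\beta_2(2-\sigma)$ on $[1,2]$ leads from the zero state back to the zero state. The differential of the end point is onto, because it is onto at time 1 and the later flow is a diffeomorphism. The rescaling $\beta(\sigma)\mapsto4\beta(2\sigma)$ gives a regular zero of $\Psi$ in $L^2[0,1]$.

Finally, choose $2n$ directions in $C_c^\infty(0,1)$ on whose span the differential is bijective. Approximate the zero in $L^2$ by an element of $C_c^\infty(0,1)$, and correct it in these directions by the implicit function theorem. ∎

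Now let $\alpha$ be continuous on $[0,1]$, let $\kappa$ be real, and let $\nu>0$. For $0\le\sigma\le1$, consider the Hamiltonian in the variables $(x,\eta)$

$$
G+h_\kappa(P),\qquad P=\eta+w+\kappa G, \tag{9}
$$

$$
w=\nu(\alpha e^{ix}+\bar\alpha e^{-ix}),\qquad G=i\nu(\beta e^{ix}-\bar\beta e^{-ix}).
$$

**Lemma 2.** *There are $r,\nu_1\in(0,1)$ such that the following holds whenever*

$$
\nu\le\nu_1,\qquad \|\alpha\|_{L^2}\le\nu,\qquad |\kappa|(1+\|\alpha\|_\infty)\le\nu .
$$

*There are $\beta\in C_c^\infty(0,1)$ with $\|\beta\|_{C^1}=O(1)$, and $D\in\mathbb R$, for which the flow of (9) is holomorphic in the initial data on $|\operatorname{Im}x|\le2$, $|\eta|\le r$. It satisfies $\kappa P=O(\nu)$ and*

$$
x(\sigma)=x+\sigma h_\kappa'(\eta)+O(\nu),\qquad \eta(\sigma)=\eta+O(\nu), \tag{10}
$$

$$
x(1)=x+D+h'_\kappa(\eta)+O(\nu|\eta|+\nu^{n+1}),\qquad \eta(1)=\eta+O(\nu|\eta|^2+\nu^{n+1}). \tag{11}
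$$

*Proof.* Choose $b_1,\dots,b_{2n}\in C_c^\infty(0,1)$ that $d\Psi(\beta_*)$ sends to the standard basis. Put $\beta_\gamma=\beta_*+\sum\gamma_ib_i$. Fix $\rho>0$ such that $|\Psi(\beta_\gamma)-\gamma|\le\rho/2$ for $|\gamma|\le\rho$. We look for $\beta$ among these $\beta_\gamma$.

Write $x(\sigma)=x+\xi(\sigma)$. The initial position enters the equations

$$
\xi'=h_\kappa'(P),\qquad \eta'=-G_\xi-h_\kappa'(P)(w_\xi+\kappa G_\xi)
$$

only through $\zeta_\pm=\nu e^{\pm ix}$. We treat $\zeta_\pm$ as independent complex parameters with $|\zeta_\pm|\le r$. In the region $|\xi|\le1$, $|\eta|\le1/8$ we have $\kappa P=O(\nu)$ and

$$
|\xi'|\le C\big(|\eta|+r(1+|\alpha|)\big),\qquad |\eta'|\le Cr(1+|\alpha|)^2 .
$$

The function $(1+|\alpha|)^2$ has integral at most 4. So for a small fixed $r$, solutions with $\xi(0)=0$ and $|\eta(0)|\le r$ stay in this region. They are holomorphic in $(\zeta_+,\zeta_-,\eta(0))$.

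For $\zeta_\pm=0$ the motion is free. The Schwarz lemma then gives (10) on $|\operatorname{Im}x|\le3$, once $e^3\nu\le r/2$.

The vector field differs from the one with $\alpha=\kappa=0$ by at most $C(1+|\alpha|)(|\alpha|+\nu)$, whose integral is $O(\nu)$. By Gronwall's inequality the two solutions differ by $O(\nu)$, uniformly for $|\zeta_\pm|\le r$.

Take $\eta(0)=0$ and expand

$$
(\xi,\eta)(1)=\sum_{j,l\ge0}a_{jl}\,\zeta_+^j\zeta_-^l,\qquad |a_{jl}|\le2r^{-j-l}.
$$

For $k\ge1$, the coefficient of $e^{ikx}$ is $\nu^kE_k$, where $E_k=\sum_la_{k+l,l}\nu^{2l}$. When $\alpha=\kappa=\zeta_-=0$, the equations reduce to (8). Cauchy's estimates therefore give

$$
E(\gamma):=(E_k)_{1\le k\le n}=\Psi(\beta_\gamma)+O(\nu).
$$

For small $\nu$, the continuous map $\gamma\mapsto\gamma-E(\gamma)$ sends the ball $|\gamma|\le\rho$ into itself. Brouwer's theorem gives a $\gamma$ with $E(\gamma)=0$, and we take $\beta=\beta_\gamma$.

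The flow is real for real $x$, so all harmonics with $1\le|k|\le n$ vanish. The higher ones sum to $O(\nu^{n+1})$ on $|\operatorname{Im}x|\le3$. Thus

$$
\xi(1)=D+O(\nu^{n+1}),\qquad \eta(1)=D'+O(\nu^{n+1}),
$$

with real constants $D,D'$. A Hamiltonian flow preserves $\oint\eta\,dx$, so $\int_0^{2\pi}\eta(1)\,(1+\partial_x\xi(1))\,dx=0$. This gives $D'=O(\nu^{n+1})$.

On $\eta(0)=0$, $|\operatorname{Im}x|\le2$, we now have $\partial_xx(1)=1+O(\nu^{n+1})$ and $\partial_x\eta(1)=O(\nu^{n+1})$. The Jacobian equals 1, so $\partial_\eta\eta(1)=1+O(\nu^{n+1})$ there. Taylor expansion in $\eta$, with remainders bounded by (10) and Cauchy's estimates, gives (11). ∎

### 2.2 Construction of the barriers

We now prove Theorem 1. Set

$$
n=8+\lceil6/\delta\rceil,\qquad \nu=\nu_0(1+Q)^{-1/(n-8)},
$$

where $\nu_0\le\nu_1$ will be chosen small in terms of $n$ and $d$.

*The windows.* Divide $0\le s\le2\pi$ into equal intervals of a fixed length at most $r/3$. Bisect an interval $I$ whenever

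$$
|I|\int_I|z|^2\,ds>\nu^4,
$$

and repeat until no such interval remains. A bisected interval satisfies

$$
|I|>\nu^2/\sup|z|,\qquad |I|^{-3}\le\nu^{-8}\int_I|z|^4\,ds,
$$

the second inequality by Cauchy–Schwarz. In particular the process stops. We call the final intervals windows and denote their lengths by $\tau_j$.

The bisected intervals that are minimal for inclusion have disjoint interiors. Every bisected interval contains a minimal one, and $|I|^{-3}$ is divided by 8 on passing to a parent. So the sum of $|I|^{-3}$ over all bisected intervals is at most $\frac87\,2\pi Q\,\nu^{-8}$. Each window is an initial interval or half of a bisected one. Hence

$$
\sum_j\tau_j^{-3}\le C(1+Q)\nu^{-8},\qquad \tau_j^{-1}\le C(1+\sup|z|)\nu^{-2}. \tag{12}
$$

*The control.* On a window $[s_j,s_j+\tau]$ put

$$
\sigma=\frac{s-s_j}{\tau},\qquad \eta=\tau y,\qquad G=\tau^2g,\qquad \alpha=\frac{\tau z}{2\nu},\qquad \kappa=\frac\lambda\tau .
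$$

This turns (7) into (9). The stopping rule gives $\|\alpha\|_{L^2}\le\nu/2$. By (12),
$$|\kappa|(1+\|\alpha\|_\infty)\le C|\lambda|(1+\sup|z|)\nu^{-2}.$$
This is at most $\nu$ if the constant in (5) is large enough, because $3/(n-8)\le\delta$. In particular $|\lambda|\le\nu$.

Lemma 2 now defines $g$ on each window. It vanishes near the ends of the windows, so it extends smoothly to $\mathbb T^2$. At fixed $t$ we have $\partial_xg=\tau^{-2}(G_x-\kappa G_\sigma)=O(\nu\tau^{-2})$. Therefore

$$
\mathcal E(g)\le C\nu^2\sum_j\tau_j^{-3}\le C\nu^{-6}(1+Q)\le C\nu_0^{-6}(1+Q)^{1+\delta}.
$$

*The period map.* Suppose that $|y|\le3$ and $|\operatorname{Im}x|\le2$ at the start of window $j$. By (11), this window changes $x$ and $y$ by

$$
D_j+\tau_jy+O(\nu\tau_j+\nu^{n+1})\qquad\text{and}\qquad O(\nu\tau_j+\nu^{n+1}/\tau_j).
$$

These errors sum to $O(\nu)$, since (12) and the choice of $\nu$ give

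$$
\nu^{n+1}\sum_j\tau_j^{-1}\le C\nu^{n-7}(1+Q)\le C\nu .
$$

Take initial data in
$$\mathcal D=\{|\operatorname{Im}x|\le1,\ |\operatorname{Re}y|\le2,\ |\operatorname{Im}y|\le1/10\}.$$
For small $\nu_0$, induction on $j$ shows that the two conditions hold at the start of every window. Together with (10), it gives

$$
x(s)=x+D(s)+sy+O(\nu)\quad(0\le s\le2\pi),\qquad y(2\pi)=y+O(\nu), \tag{13}
$$

where $D(s)$ is real and independent of the initial data. The constants do not depend on $\nu_0$.

We have $g=\operatorname{Re}(b(s)e^{ix})$ with $be^{-ics}$ smooth and $2\pi$-periodic. The partial Fourier sums of this function give admissible controls of no greater energy, and they converge uniformly. Since $\mathcal D$ is compact modulo $2\pi$, we may replace $g$ by such a sum and keep (13) with doubled constants. The period map is then exact area preserving and real analytic, and on $\mathcal D$ it has the form

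$$
(x,y)\mapsto(x+\theta+2\pi y,\;y)+O(\nu),\qquad\theta\in\mathbb R. \tag{14}
$$

*The barriers.* We use Moser's twist theorem [15, §§32–33] in the following form. For each $d'>0$ there is a threshold, independent of $\theta$, with this property. If an exact area preserving real analytic map differs from $(x+\theta+2\pi y,y)$ on $\mathcal D$ by less than the threshold, then for each $|y_0|\le1$ it has an analytic invariant graph $y=Y(x)$ with $\|Y-y_0\|_{C^1}\le d'$.

Take $d'=d/100$ and $y_0=\pm d/4$, and choose $\nu_0$ accordingly. We obtain two graphs $Y_\pm$ that enclose the band $|y|\le d/5$.

By (13) and Cauchy's estimates, $x\mapsto x(s)$ has derivative $1+sY_\pm'+O(\nu)>0$ along these graphs. Their images are therefore graphs for every $s$. Since $\lambda P=O(\nu)$, they define smooth barriers $p=u_\pm(x,t)$.

Consider a vertical segment joining the two graphs at time $s$. Along its preimage at time 0, area preservation gives
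$$dy(s)=\frac{dy}{\partial_xx(s)}=(1+O(\nu))\,dy.$$
Also $dp/dy=1+O(\nu)$ at fixed $(x,s)$. Hence $u_+-u_-\le(1+O(\nu))(\max Y_+-\min Y_-)\le d$.

If $\lambda=0$, then $p=y+W$ and $\oint y\,dx$ is conserved. So $\langle u_\pm\rangle$ is the mean of $Y_\pm$. This proves Theorem 1. ∎

### 2.3 Control term for a many wave model

Let $\lambda=0$ and $\varepsilon_m=A$. Let $\mathcal E_*$ be the infimum of $\mathcal E(f)$ over all controls for which $H+f$ has a barrier with $|\langle u\rangle|\le1$. Let $\mathcal E_{\rm ad}\ge\mathcal E_*$ be the same infimum over admissible controls. Put $L=N-|c|$, the distance from the beam to the edge of the spectrum.

**Theorem 2.** *There are an absolute constant $C$ and, for each $\delta>0$, a constant $C_\delta$ such that the following holds for $A\ge C$.*

*(a) For all phases, $\mathcal E_*\le CA^3$ and $\mathcal E_{\rm ad}\le C_\delta A^{3+\delta}$. If all phases are zero and $L\ge CA$, then $\mathcal E_*\ge A^3/C$.*

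*(b) If the phases are independent and uniform and $L\ge CA^{2/3}$, then with probability at least $1-4\exp(-A^{1/3}/C)$,*

$$
A^{8/3}/C\le\mathcal E_*\le CA^{8/3},\qquad \mathcal E_{\rm ad}\le C_\delta A^{8/3+\delta}.
$$

For comparison, take $M=0$ and a noninteger $c$ with $|c|<N$. The two waves nearest to the beam give $\langle|z|^2\rangle\ge8A^2$. By (4), the control of Ref. [1] then has energy at least $8A^4$, whatever the phases.

We shall use Gaussian concentration on a product of circles [16]. If $X$ is an $\ell$-Lipschitz function of independent uniform phases, for the Euclidean metric, then

$$
\mathbb P(|X-\mathbb EX|>a)\le2\exp(-a^2/C\ell^2), \tag{15}
$$

with $C$ absolute.

*Proof of the upper bounds.* For $M\ge2$ we have $\mathcal E(V_0)\le(M+\frac12)A^2$. The Hausdorff–Young inequality gives

$$
Q^{1/4}\le A\Big(\sum_{|\omega_m|>M}|\omega_m|^{-4/3}\Big)^{3/4}\le CAM^{-1/4}.
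$$

With $M=A$, both $\mathcal E(V_0)$ and $Q$ are $O(A^3)$.

For random phases,
$$\mathbb EQ\le2\Big(A^2\sum_{|\omega_m|>M}\omega_m^{-2}\Big)^2\le CA^4M^{-2}.$$
By Hausdorff–Young and Hölder, $Q^{1/4}$ is Lipschitz in the phases with constant $A(\sum_{|\omega_m|>M}\omega_m^{-4})^{1/4}\le CAM^{-3/4}$. Take $M=A^{2/3}$. By (15), both $\mathcal E(V_0)$ and $Q$ are $O(A^{8/3})$ outside an event of probability $2\exp(-A^{1/3}/C)$.

In both cases, (4) bounds $\mathcal E_*$. Theorem 1 and the inequality $\mathcal E(g-V_0)\le2\mathcal E(g)+2\mathcal E(V_0)$ bound $\mathcal E_{\rm ad}$. ∎

### 2.4 Minimal energy of a barrier

We keep $\lambda=0$ and write $V=\operatorname{Re}(q'(t)e^{ix})$. To an interval $[t_0,t_0+3\tau]$ we attach the path

$$
B(\sigma)=\tau\,\big(q(t_0+\tau\sigma)-q(t_0)\big),\qquad0\le\sigma\le3 .
$$

With $\sigma_1=1.001$, define

$$
F(B)=2|B(\sigma_1)-B(1)|-2\int_0^{\sigma_1}|B-B(1)|^2d\sigma-2\int_{\sigma_1}^{\sigma_1+1}|B-B(\sigma_1)|^2d\sigma .
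$$

This quantity is large when the field gives a strong kick between two quiet intervals. Each such kick forces any control to spend energy.

**Lemma 3.** *Suppose that $\tau\le1/3$, $F(B)\ge22$, and $H+f$ has a barrier with $|\langle u\rangle|\le1$. Then*

$$
\int_{t_0}^{t_0+3\tau}\frac1{2\pi}\int_0^{2\pi}f_x^2\,dx\,dt\ge\frac1{3\pi^2\tau^3}.
$$

*Proof.* Invariance gives $u_t+uu_x+(V+f)_x=0$ almost everywhere. So the spatial mean $\bar u$ of $u$ is constant, and there is a $C^1$ function $S$, periodic in $x$, such that

$$
u=\bar u+S_x,\qquad S_t+u^2/2+V+\tilde f=0,\qquad \tilde f=f-\min_xf .
$$

Here $0\le\tilde f\le\Omega(t):=\operatorname{osc}_xf$. For a reference time $t_*$, put

$$
T=S+\operatorname{Re}\big((q(t)-q(t_*))e^{ix}\big),\qquad\Lambda(t)=1+|q(t)-q(t_*)| .
$$

Then $T_t=-u^2/2-\tilde f$ and $|u-T_x|\le\Lambda$. This has two consequences.

1. The functions $\max_xT$ and $\min_xT$ are nonincreasing. They decrease at rate at most $\Lambda^2/2+\Omega$, because $T_x=0$ at an extremum.
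2. Along a line of velocity $v$, we have $dT/dt\le v^2/2+|v|\Lambda\le v^2+\Lambda^2/2$. Any two points of the circle are joined in time $\tau$ with $|v|\le\pi/\tau$. Hence
$$\max_xT(t+\tau)-\min_xT(t)\le\pi^2/\tau+\int_t^{t+\tau}\Lambda^2/2.$$

Combining them, at both ends of any interval of length $\tau$ we get

$$
\operatorname{osc}_xT\le\pi^2/\tau+\int(\Lambda^2+\Omega), \tag{16}
$$

where the integral is over that interval.

Let $t_1=t_0+\tau$ and $t_2=t_0+\sigma_1\tau$. Inequality (16) on $[t_0,t_1]$ with $t_*=t_1$ bounds $\operatorname{osc}S(t_1)$. On $[t_2,t_2+\tau]$ with $t_*=t_2$, it bounds $\operatorname{osc}S(t_2)$. On $[t_1,t_2]$ with $t_*=t_1$, the first consequence gives

$$
2|q(t_2)-q(t_1)|=\operatorname{osc}(T-S)(t_2)\le\operatorname{osc}S(t_1)+\operatorname{osc}S(t_2)+\int_{t_1}^{t_2}(\Lambda^2+\Omega).
$$

Insert the two bounds, multiply by $\tau$, and use $\Lambda^2\le2+2|q-q(t_*)|^2$. We obtain

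$$
\tau\int_{t_0}^{t_0+3\tau}\Omega\,dt\ge F(B)-2\pi^2-6\tau^2\ge1 .
$$

Finally $\Omega\le\frac12\int_0^{2\pi}|f_x|\,dx$, and Cauchy–Schwarz gives the claim. ∎

*Proof of the lower bound in Theorem 2(a).* The sum of $e^{-i\omega_mt}$ over all $m\in\mathbb Z$ equals $2\pi$ times the Dirac mass on $|t|<2\pi$. For zero phases and $0<|t|\le\pi$, therefore,

$$
q(t)=\text{const}+2\pi A\,\mathbf 1_{t>0}-AR(t),\qquad R(t)=\sum_{|m|>N}\frac{e^{-i\omega_mt}}{-i\omega_m}.
$$

Parseval's identity gives $\int_{-\pi}^\pi|R|^2\le4\pi/L$. Summation by parts gives $|R(t)|\le C/(L|t|)$.

Choose $\tau=6/(\pi A)$, and choose $t_0$ so that $t=0$ corresponds to $\sigma=1.0005$. Up to a constant, $B$ is then a step of height 12 plus an error. The error tends to zero in $L^2$, and at $\sigma=1$ and $\sigma=\sigma_1$, as $\tau L\to\infty$. For the step, $F=24-0.144$. Thus $F(B)\ge22$ when $L\ge CA$, and Lemma 3 gives $\mathcal E(f)\ge A^3/C$. ∎

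*Proof of the lower bound in Theorem 2(b).* Take $\tau=A^{-2/3}$. Place $J=\lfloor2\pi/(3\tau)\rfloor$ consecutive intervals $I_j$ of length $3\tau$ in one period. Their paths $B_j$ all have the same law.

Each $B_j$ is a sum of independent, rotation invariant terms, each bounded by $3A\tau^2=3\tau^{1/2}$. By Parseval's identity, $A^2\tau^3=1$, and the bound $\sum_{|m|>N}\omega_m^{-2}\le2/L$,

$$
\mathbb E\,B_j(\sigma)\overline{B_j(\sigma')}=2\pi\min(\sigma,\sigma')+O\big(1/(\tau L)\big).
$$

Moreover $\mathbb E|B_j(\sigma)-B_j(\sigma')|^4\le2(2\pi|\sigma-\sigma'|)^2$. The Lindeberg theorem and Kolmogorov's tightness criterion show that $B_j$ converges in law, in $C([0,3];\mathbb C)$, to a complex Brownian motion as $A\to\infty$ and $\tau L\to\infty$.

Let $B_*$ equal 0 on $[0,1]$, equal 12 on $[\sigma_1,3]$, and be linear in between. Then $F(B_*)>23$, so $F\ge22$ on a uniform ball of some radius $r_0$ around $B_*$. Put

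$$
X=\sum_{j=1}^J\max\big(0,\,1-\|B_j-B_*\|_\infty/r_0\big).
$$

The Brownian motion enters every such ball with positive probability. Hence $\mathbb EX\ge J/C$ once $A$ and $\tau L$ exceed an absolute constant.

A change $\Delta\varphi$ of the phases changes $q'$ by at most $\sqrt{2\pi}A|\Delta\varphi|$ in $L^2(0,2\pi)$. Also $\|\Delta B_j\|_\infty\le\sqrt3\,\tau^{3/2}\|\Delta q'\|_{L^2(I_j)}$. By Cauchy–Schwarz, $X$ is Lipschitz with constant $\sqrt{6\pi J}/r_0$. So (15) gives $X\ge J/C$ outside an event of probability $2\exp(-A^{2/3}/C)$.

Lemma 3 then applies on at least $J/C$ of the intervals, and

$$
\mathcal E(f)\ge J\tau^{-3}/C\ge A^{8/3}/C .
$$

This completes the proof of Theorem 2. ∎

The same bound holds for all beam velocities at once. Taking a union over the integers $c$, it covers every barrier whose mean velocity, in the frame of integer frequencies, is at most $N-CA^{2/3}$ in absolute value. The exceptional probability is at most $(4N+2)\exp(-A^{2/3}/C)$.

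### 2.5 Robustness of the control: influence of errors and of the dispersion relation

Sufficiently small errors in the amplitudes and phases, of the original waves or of the control waves, do not destroy the confinement in Theorem 1. Such errors add a small admissible term to $g$ in (7). The estimates (13) and (14) persist on the compact set $\mathcal D$, so the twist theorem again gives two barriers.

The energy bound also extends to spectra with different wave numbers.

**Corollary.** *Fix $\delta,d\in(0,1)$. Let $\varepsilon_m=A$, with independent uniform phases, and assume*
$$|c|\le1,\qquad N\ge A^{2/3+\delta},\qquad |\lambda|(N+1)\le1/2.$$
*With probability tending to 1 as $A\to\infty$, an admissible control of energy at most $A^{8/3+\delta/2}$ creates the two barriers of Theorem 1. Its energy is a vanishing fraction of $\mathcal E(V)$.*

*Proof.* Take $M=A^{2/3}$. The wave numbers of $V$ lie in $[1/2,3/2]$. As in Section 2.3, $\mathcal E(V_0)+Q\le CA^{8/3}$ with probability tending to 1.

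Split $z$ into blocks $z_j$ with $2^jM<|\omega_m|\le2^{j+1}M$, $j\ge0$. For $\ell>2$, the inequalities of Nikolskii and Khintchine give

$$
\mathbb E\sup|z_j|\le C(2^jM)^{1/\ell}\,\mathbb E\|z_j\|_{L^\ell}\le C_\ell A(2^jM)^{1/\ell-1/2}.
$$

Sum over $j$, take $\ell\ge3/\delta$, and apply Markov's inequality. This gives $\sup|z|\le A^{2/3+\delta/2}$ with probability tending to 1, and then $|\lambda|(1+\sup|z|)\le A^{-\delta/2}$.

For large $A$, condition (5) therefore holds with $\delta/8$ in place of $\delta$. Theorem 1 gives a total control energy $O(A^{8/3+\delta/3})$, while $\mathcal E(V)\ge NA^2/4\ge A^{8/3+\delta}/4$. ∎

To summarize, the quadratic control term can be replaced by finitely many waves on an affine dispersion relation, and these confine the beam on both sides. In the many wave model, the energy exponent falls from 4 to $8/3$ for random phases and to 3 for arbitrary phases, and neither exponent can be lowered by any control. The lower bounds are proved only for $\lambda=0$. Curved dispersion relations and errors in the frequencies are not covered. The constants in Theorem 1 are not explicit, so it makes no numerical claim about two waves at the amplitudes used in Ref. [1]. Whether the loss $A^\delta$ for admissible controls can be removed remains open.
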